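# A sub-Weyl bound for twisted Shintani zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Shintani zeta function of binary cubic forms, twisted by a Maass cusp form, is $O(\tau^{2/3-\delta})$ at $s=\frac12+i\tau$, for an absolute $\delta>0$. The convexity exponent is $1$, the Weyl exponent is $2/3$, and the best previous exponent was $26/27$. For the untwisted zeta function we lower the exponent from $98/99$ to $16/21$.

## 1. Results

Identify $x=(a,b,c,d)\in\mathbb R^4$ with the form $aX^3+bX^2Y+cXY^2+dY^3$, whose discriminant is
$$D(x)=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd .$$
The group $\mathrm{GL}_2$ acts by $(gx)(X,Y)=x((X,Y)g)$, and $D(gx)=(\det g)^6D(x)$. Put $G=\mathrm{SL}_2(\mathbb R)$, $\Gamma=\mathrm{SL}_2(\mathbb Z)$, $U_\pm=\{\pm D>0\}$ and $U=U_+\cup U_-$. Every $x\in U_\pm$ can be written as $x=|D(x)|^{1/4}g_xf_\pm$ with $g_x\in G$, where
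$$f_+=108^{-1/4}(0,3,0,-1),\qquad f_-=2^{-1/2}(0,1,0,1).$$
The coset $g_x\mathrm{SO}(2)$ is unique and depends smoothly on $x$.

For a Maass cusp form $\phi$ on $\Gamma\backslash G/\mathrm{SO}(2)$, Hough [3] introduced
$$\mathscr L^\pm(s,\phi)=\sum_{x\in\Gamma\backslash(\mathbb Z^4\cap U_\pm)}\frac{\phi(g_x)}{|\mathrm{Stab}(x)|\,|D(x)|^{s}},\qquad \operatorname{Re}s>1 .$$
Replacing $\phi$ by $1$ gives Shintani's zeta functions $\xi^\pm(s)$ [7].

**Previous results.** These functions have degree four. The convexity bound at $s=\frac12+i\tau$ is $\tau^{1+\epsilon}$, and the analogue of Weyl's bound is $\tau^{2/3+\epsilon}$. Hough and Lee proved in [5] and [4] respectively that
$$\mathscr L^\pm(\tfrac12+i\tau,\phi)\ll_{\phi,\epsilon}\tau^{26/27+\epsilon},\qquad \xi^\pm(\tfrac12+i\tau)\ll_\epsilon\tau^{98/99+\epsilon}.$$
To my knowledge, neither bound has been improved.

**Theorem 1.** *There is an absolute constant $\delta>0$ such that, for every Maass cusp form $\phi$,*
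$$\mathscr L^\pm(\tfrac12+i\tau,\phi)\ll_\phi(1+|\tau|)^{2/3-\delta}.$$

The $\delta$ given by the proof is very small, and I have not computed it. The form $\phi$ need not be a Hecke eigenform.

Call a family in $C_c^\infty(U)$ *bounded* if its members are supported in a common compact subset of $U$ and their derivatives of each order are uniformly bounded. Theorem 1 is deduced from the following estimate.

**Theorem 2.** *There is an absolute constant $\delta>0$ such that, uniformly for $w$ in a bounded family in $C_c^\infty(U)$, for $\alpha,\beta\in\mathbb R^4$, and for $1\le N\le\tau^{5/4}$,*
$$S:=\sum_{n\in\mathbb Z^4+\alpha}w(n/N)\,e(\beta\cdot n)\,|D(n)|^{i\tau}\ll N^2\tau^{2/3-\delta}.$$

The same estimate also improves the untwisted bound, with a loss from the cusp.

**Theorem 3.** *We have $\xi^\pm(\frac12+i\tau)\ll(1+|\tau|)^{16/21}$.*

**Method.** As in [4, 5], we unfold the zeta function into sums over $\mathbb Z^4$. Hough and Lee obtain cancellation in one variable. We apply van der Corput differencing and Poisson summation in all four; compare Blomer's work on Epstein zeta functions [1].

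The difficulty is that the Hessian of the differenced phase degenerates. We show that it does so on a quartic surface with only nodes, which gives the exponent $2/3+\epsilon$. Sorting the shifts by the eigenvalues of a Hessian is in the spirit of work of Davenport and Rydin Myerson on cubic forms; see [6]. To go below $2/3$, we show that the generic degeneration is a fold, and we find further cancellation in the dual sums. Theorem 1 requires no approximate functional equation.

**Notation.** We write $e(t)=e^{2\pi it}$, and $\nabla^jf$ for the tensor of $j$-th derivatives. Implied constants may depend on the bounded families and compact sets in play, and on orders of differentiation. Exponents written $O(1)$ are absolute. Throughout,
$$F=\frac1{2\pi}\log|D|,\qquad\text{so that}\qquad |D|^{i\tau}=e(\tau F).$$

## 2. Geometry of the differenced phase

For $x\in U$ and $v\in\mathbb R^4$ put
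$$B(x,v)=\nabla^2(\partial_vF)(x),\qquad P=\det B,\qquad R=(\nabla_xP)^{t}\operatorname{adj}(B)\,\nabla_xP .$$
These are rational in $x$, and are homogeneous polynomials in $v$ of degrees $1$, $4$ and $11$.

If $g\in\mathrm{GL}_2$ acts on forms by the $4\times4$ matrix $\rho$, the chain rule gives
$$\begin{gathered}B(x,v)=\rho^{t}B(\rho x,\rho v)\rho,\\ P(x,v)=(\det\rho)^2P(\rho x,\rho v),\qquad R(x,v)=(\det\rho)^6R(\rho x,\rho v).\end{gathered}\tag{2.1}$$
These identities also hold over $\mathbb C$, where $\mathrm{GL}_2$ is transitive on $\{D\ne0\}$.

Let $\sigma_1\ge\dots\ge\sigma_4$ be the absolute values of the eigenvalues of $B$. Let $u$ be a unit eigenvector belonging to $\sigma_4$, and let $\Pi$ be the product of the other three eigenvalues. For $x$ in a compact subset of $U$ and bounded $v$, we have $\operatorname{adj}B=\Pi\,uu^t+O(\sigma_4)$. Hence
$$\partial_uP=\operatorname{tr}(\operatorname{adj}(B)\,\partial_uB)=\Pi\,\partial_u^3\partial_vF+O(\sigma_4),$$
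where $\partial_u$ acts on $x$. It follows that
$$R=\Pi^3\,(\partial_u^3\partial_vF)^2+O(\sigma_4).\tag{2.2}$$

**Lemma 2.1.** *Let $x\in U$.*

1. *The linear map $v\mapsto B(x,v)$ is injective.*
2. *The surface $P(x,\cdot)=0$ in $\mathbb P^3(\mathbb C)$ has no singularities other than nodes (ordinary double points). In particular $P(x,\cdot)$ is irreducible.*
3. *$R(x,\cdot)$ does not vanish identically on this surface.*

*Proof.* By (2.1) we may take $x=x_0=(1,0,0,1)$. At the point $(1+p,b,c,1+q)$, Taylor expansion to third order gives
$$\log\frac{D}{-27}=2(p+q)-\Big(p^2+q^2+\tfrac23bc\Big)+\tfrac23\Big(p^3+q^3+(p+q)bc+\tfrac29(b^3+c^3)\Big)+\cdots.\tag{2.3}$$
So for $v=(p,b,c,q)$, with rows and columns in the order $p,q,b,c$, the matrix $B(x_0,v)$ is a nonzero constant times
$$\begin{pmatrix}6p&0&c&b\\0&6q&c&b\\c&c&\frac43b&p+q\\b&b&p+q&\frac43c\end{pmatrix}.\tag{2.4}$$
This proves (1).

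For (2), put $r=p-q$ and $s=p+q$. The determinant of (2.4) is
$$64pqbc-36pqs^2+12s^2bc-8s(b^3+c^3)=r^2Q-sE,$$
where
$$Q=9s^2-16bc,\qquad E=9s^3-28sbc+8b^3+8c^3 .$$
At a singular point we have $rQ=0$. There are three cases.

*Case $s=b=c=0$.* The point is a node, because $Q$ is nondegenerate.

*Case $r=0$.* Then $(s:b:c)$ is a singular point of the plane curve $sE=0$. The cubic $E$ is smooth. Indeed, $\nabla E=0$ reads
$$27s^2=28bc,\qquad 24b^2=28sc,\qquad 24c^2=28sb,$$
and multiplying these equations gives $sbc=0$, whence $s=b=c=0$. The line $s=0$ meets $E=0$ transversally, at the three points with $b^3+c^3=0$. At these points $Q\neq0$ and $r,s,E$ are local coordinates, so they are nodes.

*Case $r\ne0$, $Q=0$, $(s,b,c)\ne0$.* The restriction of $sE$ to the smooth conic $Q=0$ must have a multiple zero at $(s:b:c)$. The parametrisation $(s,b,c)=(4yz,3y^2,3z^2)$ gives
$$sE=864\,yz\,(y^3-z^3)^2,$$
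so the zero is exactly double. In local coordinates $(Q,\zeta)$ on the plane we can therefore write $sE=mQ+n\zeta^2$, with $m,n$ holomorphic and $n\ne0$. The surface is
$$Q\,(r^2-m)-n\zeta^2=0.$$
At the singular point $r^2=m$. Since $r\neq0$, the functions $Q$, $r^2-m$, $\zeta$ are local coordinates, and the point is a node.

A reducible quartic surface is singular along a curve, so $P(x_0,\cdot)$ is irreducible.

For (3), take $v=(1,-3,0,2)$ and $u=(2,3,4,1)$, in the coordinates $(a,b,c,d)$. The matrix (2.4) has rank $3$, and its kernel is spanned by $u$. Along the line $x_0+tu$ one computes
$$D=-27-162t-135t^2-40t^3-152t^4,\qquad \partial_vD=-162-972t-810t^2-328t^3 .$$
Hence $2\pi\,\partial_vF=6+\frac{88}{27}t^3+O(t^4)$. By (2.2), $R(x_0,v)\ne0$. ∎

**Lemma 2.2.** *There is an absolute $c_0>0$ such that, for every $\epsilon\in(0,1)$,*
$$\int_{|v|\le2}|v|^{1/2}\,|P(x,v)|^{\epsilon-1}\,|R(x,v)|^{-c_0}\,dv\ll_\epsilon1,$$
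*uniformly for $x$ in a compact subset of $U$.*

*Proof.* By (2.1) and homogeneity it suffices to treat $x=f_\pm$. The radial integral converges if $c_0<1/22$. By compactness, it remains to show that $|P|^{\epsilon-1}|R|^{-c}$ is integrable near each point of $S^3$, for some $c>0$ independent of $\epsilon$.

We use the following fact. Let $A$ be real analytic near $0\in\mathbb R^3$, with $A(y_1,0,0)\not\equiv0$. Then for small $c>0$, the integral $\int|A|^{-c}dy_1$ over a small interval about $0$ is bounded uniformly for small $y_2,y_3$. Indeed, Weierstrass preparation gives $|A|\asymp\prod_{j\le m}|y_1-\zeta_j(y_2,y_3)|$, and Hölder's inequality applies when $mc<1$.

At a point where $P\ne0$, apply this fact to $R$ in suitable coordinates.

At a smooth point of $P=0$, choose analytic coordinates with $y_3=P$. An open piece of the smooth real locus is Zariski dense in the irreducible surface. So Lemma 2.1(3) gives $R(y_1,y_2,0)\not\equiv0$. After a rotation of $(y_1,y_2)$ we have $R(y_1,0,0)\not\equiv0$. Integrate first in $y_1$, and then use the integrability of $|y_3|^{\epsilon-1}$.

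At a node, take polar coordinates $y=\varrho\theta$, $\theta\in S^2$, centred there. Then $P=\varrho^2\tilde P(\varrho,\theta)$ with $\tilde P$ analytic, and
$$|P|^{\epsilon-1}dy=\varrho^{2\epsilon}|\tilde P|^{\epsilon-1}d\varrho\,d\theta .$$
Since $\tilde P(0,\cdot)$ is a nondegenerate quadratic form, $0$ is a regular value of it on $S^2$. So near $\varrho=0$, the zero set of $\tilde P$ is smooth and transverse to $\varrho=0$. Every open piece of it contains smooth points of $P=0$, so $R$ does not vanish identically on any such piece. The two previous arguments now apply to $\tilde P$ at each point of the compact set $\{0\}\times S^2$. ∎

## 3. Three estimates for exponential sums

We use the following standard facts.

*Non-stationary phase.* Let $\psi$ be supported in a fixed bounded set. Suppose that on its support $|\nabla\varphi|\ge Y$, that $\nabla^j\varphi\ll Y\ell^{1-j}$ for $j\ge2$, and that $\nabla^j\psi\ll\ell^{-j}$ for $j\geq 0$. Repeated integration by parts gives
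$$\int\psi\,e(\varphi)\ll_A(Y\ell)^{-A}.\tag{3.1}$$

*Van der Corput's tests* [9, Theorems 5.9 and 5.13]. Suppose that $\Lambda\le|f^{(k)}|\le Y\Lambda$ on an interval of length at most $X$, where $X\ge1$. Then, summing over that interval,
$$\sum e(f(n))\ll\begin{cases}YX\Lambda^{1/2}+\Lambda^{-1/2},&k=2,\\ YX\Lambda^{1/30}+X^{7/8}\Lambda^{-1/30},&k=5.\end{cases}\tag{3.2}$$

All phases below are real and smooth, and all bounds are uniform in $\alpha,\beta\in\mathbb R^4$.

**Lemma 3.1.** *Let $K,Y\ge1$ and $K^{3/2}\le\lambda\le K^4$. Let $\psi$ be supported in a fixed bounded set, with $\|\psi\|_{C^1}\le Y$. Suppose that $Y^{-1}\le|\nabla^5\Psi|\le Y$ and $|\nabla^6\Psi|\le Y$ within distance $1/Y$ of the support. Then*
$$\sum_{n\in\mathbb Z^4+\alpha}\psi(n/K)\,e(\lambda\Psi(n/K)+\beta\cdot n)\ll Y^{O(1)}K^{4-1/120}.$$

*Proof.* Cover the support by $O(Y^8)$ disjoint cubes of side $cY^{-2}$, with $c$ small. A quintic form is determined by its values on $\{0,\dots,5\}^4$. So for each cube there is a vector $q$ in this finite set with $|\partial_q^5\Psi|\gg1/Y$ throughout the cube.

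The corresponding points $n$ split into $O(K^3)$ progressions of difference $q$ and length $O(K)$. On each progression apply partial summation and (3.2) with $k=5$. Since $K^{-7/2}\le\lambda K^{-5}\le K^{-1}$, each contributes
$$\ll Y^{O(1)}(K^{29/30}+K^{7/8+7/60})\ll Y^{O(1)}K^{119/120}.\qquad∎$$

The next lemma is Poisson summation with stationary phase, with polynomial dependence on the Hessian.

**Lemma 3.2.** *Let $\Phi$ have bounded derivatives on a ball of fixed radius about $z$. Let $\kappa>0$ be sufficiently small, and suppose that $|\det\nabla^2\Phi(z)|\ge\kappa/2$. Let $\psi$ be supported in $|x-z|\le\kappa^3$, with $\nabla^j\psi\ll\kappa^{-3j}$.*

*For a suitable constant $C$, the map $\nabla\Phi$ has a smooth local inverse $x(\xi)$ on the ball $\mathcal B=\{|\xi-\nabla\Phi(z)|\le C\kappa^3\}$, and maps the support of $\psi$ into the concentric ball of half the radius. On $\mathcal B$ put*
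$$\Phi^*(\xi)=\Phi(x(\xi))-\xi\cdot x(\xi),\qquad \psi^*(\xi)=\psi(x(\xi))\,|\det\nabla^2\Phi(x(\xi))|^{-1/2},$$
*and extend $\psi^*$ by zero. Then $\|\psi^*\|_{C^1}$, $\nabla^5\Phi^*$ and $\nabla^6\Phi^*$ are $\ll\kappa^{-O(1)}$. For $\lambda,N\ge1$ and $K=\lambda/N$,*
$$\begin{aligned}\Big|\sum_{n\in\mathbb Z^4+\alpha}\psi(\tfrac nN)\,e\big(\lambda\Phi(\tfrac nN)+\beta\cdot n\big)\Big|
={}&\frac{N^4}{\lambda^2}\Big|\sum_{k\in\mathbb Z^4-\beta}\psi^*(\tfrac kK)\,e\big(\lambda\Phi^*(\tfrac kK)+\alpha\cdot k\big)\Big|\\&+O\big(\kappa^{-O(1)}N^4\lambda^{-3}(1+K)^4\big).\end{aligned}$$

*Proof.* The inverse of $\nabla^2\Phi(z)$ has norm $O(1/\kappa)$. So $\nabla\Phi$ is injective on a ball of radius $\asymp\kappa$ about $z$, and its image contains a ball of radius $\gg\kappa^2$ about $\nabla\Phi(z)$. This defines $x(\xi)$, with $|x(\xi)-z|\ll\kappa^2$ on $\mathcal B$. The derivative bounds follow from
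$$\nabla\Phi^*=-x(\xi),\qquad\nabla^2\Phi^*=-\big(\nabla^2\Phi(x(\xi))\big)^{-1}.\tag{3.3}$$

By Poisson summation, the sum over $n$ equals
$$N^4\sum_{k\in\mathbb Z^4-\beta}e(\alpha\cdot(k+\beta))\,I(k/K),\qquad I(\xi)=\int\psi(x)\,e\big(\lambda(\Phi(x)-\xi\cdot x)\big)\,dx .$$
If $\xi\notin\mathcal B$, then $|\nabla\Phi-\xi|\gg\kappa^3(1+|\xi|)$ on the support. So (3.1) gives $I(\xi)\ll(\lambda\kappa^6(1+|\xi|))^{-5}$.

If $\xi\in\mathcal B$, put $\mathcal H=\nabla^2\Phi(x(\xi))$ and $|\mathcal H|=(\mathcal H^2)^{1/2}$, and substitute
$$x=x(\xi)+\kappa^{7/4}|\mathcal H|^{-1/2}y.$$
The amplitude is now supported in $|y|\ll\kappa^{1/4}$, and the phase is $\lambda\Phi^*(\xi)+\lambda\kappa^{7/2}\varphi(y)$. Here $\varphi$ and $\nabla\varphi$ vanish at $0$, the matrix $\nabla^2\varphi(0)$ has eigenvalues $\pm1$, and $\nabla^j\varphi\ll\kappa^{1/4}$ on the unit ball for $j\ge3$. The stationary phase formula [2, Theorem 7.7.5] is uniform over such $\varphi$, and gives
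$$I(\xi)=e(\tfrac18\operatorname{sgn}\mathcal H)\,\lambda^{-2}\psi^*(\xi)\,e(\lambda\Phi^*(\xi))+O(\kappa^{-O(1)}\lambda^{-3}).$$
The signature is constant on $\mathcal B$. Summing over $k$ proves the lemma. ∎

The last lemma handles degenerate Hessians, on balls so small that only $O(1)$ frequencies matter.

**Lemma 3.3.** *Let $1\le\mu\le K^2$, $N=\mu K$ and $\lambda=\mu K^2$. Let $\Phi$ have bounded derivatives on the ball $|x-z|\le1/K$. Let $\psi$ be supported in this ball, with $\nabla^j\psi\ll K^j$. Suppose that $\nabla^2\Phi(z)=B+O(1/K)$, where $B$ is symmetric and its eigenvalues have absolute values $\sigma_1\ge\dots\ge\sigma_4$. Put*
$$\Sigma=\mu^{-4}\sum_{n\in\mathbb Z^4+\alpha}\psi(n/N)\,e(\lambda\Phi(n/N)).$$

1. *For a sufficiently large constant $C_0$,*
$$\Sigma\ll\prod_{i:\ \sigma_i\ge C_0/K}(1+\mu\sigma_i)^{-1/2}.$$
2. *Let $u$ be a unit eigenvector belonging to $\sigma_4$, and let $0<\kappa\le1$. If $\sigma_3\ge\kappa$, and $|\partial_u^3\Phi|\ge\kappa$ on the ball, then*
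$$\Sigma\ll\kappa^{-4}\mu^{-3/2+3/100}(K/\mu)^{1/3}.$$

*Proof.* Poisson summation and the substitution $x=z+y/K$ give
$$|\Sigma|\le\sum_{k\in\mathbb Z^4}\Big|\int\psi(z+y/K)\,e(\mu\varphi_k(y))\,dy\Big|,\qquad\varphi_k(y)=K^2\Phi(z+y/K)-k\cdot y .$$
The amplitude has bounded derivatives. On the unit ball,
$$\nabla\varphi_k=K\nabla\Phi(z)-k+O(1),\qquad\nabla^2\varphi_k=B+O(1/K),\qquad\nabla^j\varphi_k\ll1/K\quad(j\ge3).$$
By (3.1), all but $O(1)$ values of $k$ contribute $O(\mu^{-5})$ in total, which is acceptable in both parts. Fix one of the remaining $k$, write $\varphi=\varphi_k$, and rotate $y$ so that $B$ is diagonal.

(1) Let $y'$ consist of the coordinates with $\sigma_i\ge C_0/K$, and let $B'$ be the corresponding block of $B$. Fix the other coordinates, and let $I'$ be the integral over $y'$. Then $|I'|^2$ is an integral over $y'$ and $t$ with phase $\mu(\varphi(y'+t)-\varphi(y'))$.

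The $y'$-gradient of this phase is $\mu(B't+O(|t|/K))$. Since $|B't|\ge C_0|t|/K$, it has size $\gg\mu|B't|$ when $C_0$ is large. The higher $y'$-derivatives are $\ll\mu|t|/K\ll\mu|B't|$. Hence (3.1) gives
$$|I'|^2\ll\int_{|t|\le2}(1+\mu|B't|)^{-8}\,dt\ll\prod_{\sigma_i\ge C_0/K}(1+\mu\sigma_i)^{-1}.$$
Taking square roots and integrating over the other coordinates proves (1).

(2) Now let $y'=(y_1,y_2,y_3)$, with corresponding block $B'$. Then
$$\nabla_{y'}\varphi=L(y')+O(1/K),\qquad\text{where } L(y')=\nabla_{y'}\varphi(0)+B'y'.$$
Put $r=C\mu^{-1/2+1/100}$ with $C$ large, so that $r\ge C/K$. Insert a smooth cutoff in $L(y')/r$ that equals $1$ for $|L|\le r$ and vanishes for $|L|\ge2r$.

By (3.1) in $y'$, with $Y\asymp\mu r$ and $\ell=r$, the complementary part is $\ll(\mu r^2)^{-A}\ll\mu^{-5}$. In the remaining part, $y'$ lies in a set of volume $O(r^3\kappa^{-3})$. For each such $y'$ we have $|\partial_{y_4}^3(\mu\varphi)|\ge\mu\kappa/K$. Van der Corput's lemma [8, Ch. VIII, §1.2] bounds the $y_4$-integral by $O((\mu\kappa/K)^{-1/3})$. This proves (2). ∎

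## 4. Proof of Theorem 2

We may assume that $\tau$ is large. Fix a compact neighbourhood $\Omega\subset U$ of the common support of the weights. Up to a constant of modulus one, $|D(n)|^{i\tau}$ equals $e(\tau F(n/N))$.

### 4.1. The range $N\le\tau^{1/3+1/1000}$

If $N\le\tau^{1/4}$, then trivially $S\ll N^4\le N^2\tau^{1/2}$.

Otherwise apply Lemma 3.1 with $\Psi=F$, $K=N$ and $\lambda=\tau$. The tensor $\nabla^5F$ never vanishes, because $F(tx)=F(x)+\frac2\pi\log t$. We obtain $S\ll N^2\cdot N^{239/120}$. This suffices, since
$$\tfrac{239}{120}\big(\tfrac13+\tfrac1{1000}\big)<0.666.$$

### 4.2. The range $\tau^{1/3+1/1000}<N\le\tau^{1/2}$

Let $\kappa=\tau^{-\eta}$ and $Z=\tau^{\eta'}$. Here $\eta>0$ is a sufficiently small absolute constant, and $0<\eta'\le1/2000$ will be chosen after $\eta$. Put
$$H=ZN\tau^{-1/3},\qquad\lambda=\frac{\tau H}N=Z\tau^{2/3},\qquad K=\frac\lambda N,\qquad\mu=\frac NK=\frac{H^2}{Z^3}.$$
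In our range of $N$,
$$\tau^{1/1000}\le H\le K,\qquad H\le\mu\le K^2,\qquad K^{3/2}\le\lambda\le K^4,\qquad H^4\mu^{-2}=Z^6.\tag{4.1}$$

Average over integer shifts in a cube of side $H/2$ and apply Cauchy's inequality. This gives
$$|S|^2\ll\frac{N^4}{H^4}\sum_{h\in\mathbb Z^4,\ |h|\le H}|S_h|,\qquad S_h=\sum_{n\in\mathbb Z^4+\alpha}w_h(n/N)\,e(\lambda\Phi_h(n/N)),\tag{4.2}$$
where
$$w_h(x)=w(x+h/N)\overline{w(x)},\qquad\Phi_h(x)=\frac NH\big(F(x+h/N)-F(x)\big).$$
Write $v=h/H$. By (4.1) we have $H/N\le1/K$. So on $\Omega$,
$$\nabla^j\Phi_h=\nabla^j\partial_vF+O(1/K)\qquad(j\ge0).\tag{4.3}$$

We shall prove that $\sum_h|S_h|\ll N^4$. The terms with $|h|\le C_1$ are trivially acceptable, for any large constant $C_1$. Assume from now on that $|h|>C_1$.

Fix a smooth $\chi\ge0$, supported in the unit ball, with $\int\chi=1$. Write $w_h=w_h'+w_h''$, where
$$w_h'(x)=w_h(x)\,\kappa^{-12}\int_{z\in\Omega,\ |P(z,v)|\ge\kappa}\chi\big((x-z)/\kappa^3\big)\,dz,$$
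and $w_h''$ is the same expression with the condition $|P(z,v)|<\kappa$. Write $S_h=S_h'+S_h''$ accordingly.

**The nondegenerate part $S_h'$.** For each $z$ with $|P(z,v)|\ge\kappa$, apply Lemma 3.2 with $\Phi=\Phi_h$. To use Lemma 3.1 on the dual sum, we must check that $|\nabla^5\Phi_h^*|\gg1$ on $\mathcal B$.

Consider first $\Theta=\partial_vF$, near a point $x$ with $|x-z|\ll\kappa^2$. At such a point $|P(x,v)|\geq\kappa/2$. Define $\Theta^*$ locally as in Lemma 3.2. Since $\Theta$ is homogeneous of degree $-1$, Euler's identity and (3.3) give, at $\xi=\nabla\Theta(x)$,
$$\Theta^*=-2\,\xi\cdot x=2\,\xi\cdot\nabla\Theta^*.$$
Differentiating, we find $(\xi\cdot\nabla)\nabla^j\Theta^*=(\frac12-j)\nabla^j\Theta^*$. Since $\xi\ll1$, the cases $j=2,3,4$ give
$$|\nabla^5\Theta^*|\gg|\nabla^2\Theta^*|=|B(x,v)^{-1}|\gg1 .$$
By (3.3), $\nabla^5\Phi^*(\nabla\Phi(x))$ is a universal polynomial in the derivatives of $\Phi$ at $x$ and in $1/\det\nabla^2\Phi(x)$. So by (4.3), replacing $\Theta$ with $\Phi_h$ changes it by $O(\kappa^{-O(1)}/K)$. This is $o(1)$ for small $\eta$, and the required lower bound follows.

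Now apply Lemma 3.1 with $Y=\kappa^{-O(1)}$, and integrate over $z$. Since $\lambda^{-2}K^4=\mu^{-2}$, we obtain
$$S_h'\ll N^4\mu^{-2}\kappa^{-O(1)}K^{-1/120}.\tag{4.4}$$

**The degenerate part $S_h''$.** Inserting $1=K^4\int\chi(K(x-z))\,dz$ gives
$$S_h''=N^4\int_\Omega\Sigma(z,h)\,dz .$$
Here $\Sigma(z,h)$ is the sum of Lemma 3.3, with $\Phi=\Phi_h$, $B=B(z,v)$ and $\psi(x)=w_h''(x)\chi(K(x-z))$. The hypotheses hold by (4.1) and (4.3), and because $\kappa^{-3}\le K$. Moreover $\Sigma(z,h)=0$ unless $|P(z,v)|\le2\kappa$.

For fixed $v$ and any $\vartheta>0$, we have
$$\operatorname{vol}\{z\in\Omega:\ |P(z,v)|\le\vartheta,\ |R(z,v)|\ge\kappa^{1/2}\}\ll\vartheta\kappa^{-1/4}.\tag{4.5}$$
To see this, note that $|\nabla_zP|\gg\kappa^{1/4}$ on this set, by the definition of $R$. On each line parallel to the $j$-th axis, $P$ is a rational function of bounded degree, so $\int_{|P|\le\vartheta}|\partial_{z_j}P|\,dz_j\ll\vartheta$. Integrating over the lines and summing over $j$ gives (4.5).

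We divide the pairs $(z,h)$ with $|P|\le2\kappa$ into three regions.

*Region I: $|R|\ge\kappa^{1/2}$ and $\sigma_4\ge C_0/K$.* Lemma 3.3(1) gives $\Sigma\ll\mu^{-2}|P|^{-1/2}$. Applying (4.5) for dyadic $\vartheta\le2\kappa$, we get for each $h$
$$\int_{\rm I}|\Sigma|\,dz\ll\mu^{-2}\kappa^{1/4}.\tag{4.6}$$

*Region II: $|R|\ge\kappa^{1/2}$ and $\sigma_4<C_0/K$.* Here $P\ll1/K$, so by (4.5) the set of such $z$ has volume $O(\kappa^{-1/4}K^{-1})$. By (2.2),
$$\sigma_3^3\,(\partial_u^3\partial_vF(z))^2\gg\kappa^{1/2}.$$
Both factors are bounded. Together with (4.3), this shows that $\sigma_3\ge\kappa$, and that $|\partial_u^3\Phi_h|\ge\kappa$ on $|x-z|\le1/K$. Lemma 3.3(2) and the inequality $\mu\le K^2$ then give, for each $h$,
$$\int_{\rm II}|\Sigma|\,dz\ll\kappa^{-5}K^{-2/3}\mu^{-2+1/6+3/100}\ll\mu^{-2}\kappa^{-5}K^{-1/4}.\tag{4.7}$$

*Region III: $|R|<\kappa^{1/2}$.* Here we fix $z$ and sum over $h$. We claim that
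$$\Sigma(z,h)\ll Z^6|v|^{1/2}\prod_{i=1}^4(1+H\sigma_i)^{-1}.\tag{4.8}$$
This follows from Lemma 3.3(1) and three observations.

- If $\sigma_i<C_0/K$, then $1+H\sigma_i\ll1$, because $H\le K$.
- In every case $1+\mu\sigma_i\ge Z^{-3}(1+H^2\sigma_i)\gg Z^{-3}(1+H\sigma_i)^2$, because $\sigma_i\ll1$.
- By Lemma 2.1(1), $\sigma_1\asymp|v|>C_1/H$. For large $C_1$ it follows that $\sigma_1\ge C_0/K$ and $1+H^2\sigma_1\gg|v|^{-1}(1+H\sigma_1)^2$.

Now move $v$ within the cube of side $1/H$ centred at $h/H$. This changes $R$ and each $\sigma_i$ by $O(1/H)$. So the right side of (4.8) changes by a bounded factor, and $|R|$ stays below $2\kappa^{1/2}$. We may therefore replace the sum over $h$ by $H^4$ times an integral over $v$. Since
$$\prod_i(1+H\sigma_i)\ge\max(1,H^4|P|)\ge(H^4|P|)^{1-\epsilon},$$
Lemma 2.2 and the inequality $H^4\le\tau$ give
$$\sum_{h:\,(z,h)\in\rm III}|\Sigma(z,h)|\ll Z^6H^{4\epsilon}\int_{\substack{|v|\le2\\|R|\le2\kappa^{1/2}}}|v|^{1/2}|P|^{\epsilon-1}\,dv\ll_\epsilon Z^6\tau^\epsilon\kappa^{c_0/2}.\tag{4.9}$$

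**Conclusion.** Sum (4.4), (4.6) and (4.7) over the $O(H^4)$ values of $h$, and integrate (4.9) over $z$. Using $H^4\mu^{-2}=Z^6$, we get
$$\sum_{|h|\le H}|S_h|\ll_\epsilon N^4+N^4Z^6\big(\kappa^{-O(1)}K^{-1/120}+\kappa^{1/4}+\tau^\epsilon\kappa^{c_0/2}\big).$$
Recall that $K\ge\tau^{1/1000}$. Fix $\eta$ small, and take $\epsilon=c_0\eta/4$. The bracket is then $O(\tau^{-c})$, for an absolute $c>0$ that does not depend on $\eta'$.

With $\eta'=\min(c/6,1/2000)$ we obtain $\sum_h|S_h|\ll N^4$. By (4.2),
$$S\ll N^4H^{-2}=N^2\tau^{2/3-2\eta'}.$$

Together with §4.1, this proves Theorem 2 for $N\le\tau^{1/2}$, with some absolute $\delta\in(0,1/6)$.

### 4.3. The range $\tau^{1/2}<N\le\tau^{5/4}$

The pairing
$$\langle x,y\rangle=x_1y_4-\tfrac13x_2y_3+\tfrac13x_3y_2-x_4y_1$$
is $\mathrm{SL}_2$-invariant. We have $\xi\cdot x=\langle x,J\xi\rangle$, where $J\xi=(-\xi_4,3\xi_3,-3\xi_2,\xi_1)$.

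The map $x\mapsto J\nabla F(x)$ is therefore $\mathrm{SL}_2$-equivariant, and it is homogeneous of degree $-1$. Hence the rational function $D(x)D(J\nabla F(x))$ is constant. Evaluating at $x_0$ with (2.3) shows that the constant is nonzero. Also, (2.3) and covariance show that $\nabla^2F$ is nonsingular on $U$. Since $x\cdot\nabla F=2/\pi$, it follows that
$$F^*(\xi)=-F(J\xi)+\text{const}.$$

Split $w$ into $O(1)$ pieces of small support, and apply Lemma 3.2 with $\Phi=F$, $\lambda=\tau$ and a fixed $\kappa$. The dual sums have length $K=\tau/N<\tau^{1/2}$.

In each dual sum substitute $n=Jk$. The new weights $\psi^*\circ J^{-1}$ form a bounded family in $C_c^\infty(U)$. Detect the sublattice $J\mathbb Z^4\subset\mathbb Z^4$, of index $9$, by additive characters. The dual sum is then an average of complex conjugates of sums of the type already treated. It is $O(K^2\tau^{2/3-\delta})$ if $K\ge1$, and trivially $O(1)$ if $K<1$. Thus
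$$S\ll\frac{N^4}{\tau^2}\big(K^2\tau^{2/3-\delta}+1\big)+\frac{N^4(1+K)^4}{\tau^3}\ll N^2\tau^{2/3-\delta}+N^4\tau^{-2}+\tau .$$
In our range the last two terms are $O(N^2\tau^{1/2})$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

In this section and the next, $N$ and $T$ run over $1,2,4,\dots$. Put
$$n_u=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad a_t=\begin{pmatrix}t^{-1}&0\\0&t\end{pmatrix}.$$
Write $t(g)=t$ when $g\in n_ua_t\mathrm{SO}(2)$, and let $\Gamma_\infty=\{\pm n_m:m\in\mathbb Z\}$. For each $g$, at most one coset in $\Gamma_\infty\backslash\Gamma$ has $t(\gamma g)>1$.

**A partition of unity.** Choose a smooth $\nu$ supported in $[\frac12,2]$, with $\sum_{j\in\mathbb Z}\nu(t/2^j)=1$ for $t>0$. Choose $\theta\in C_c^\infty(\mathbb R)$ with $\sum_{m\in\mathbb Z}\theta(u+m)=1$. For $T\ge2$ and $k\in\mathrm{SO}(2)$, put
$$\omega_T(n_ua_tk)=\tfrac12\theta(u)\nu(t).$$
This function does not depend on $T$.

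We have $a_T^{-1}n_ua_t=n_{u/T^2}a_{t/T}$ and $\sum_m\theta((u+m)/T^2)=T^2$. Therefore
$$\sum_{T\ge2}T^{-2}\sum_{\gamma\in\Gamma}\omega_T(a_T^{-1}\gamma g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\ \sum_{T\ge2}\nu(t(\gamma g)/T).$$
This smooth $\Gamma$-invariant function equals $1$ when $t(g)\ge2$. Its difference from $1$ thus has compact support modulo $\Gamma$. So there is a right $\mathrm{SO}(2)$-invariant $\omega_1\in C_c^\infty(G)$ such that
$$\sum_{T\ge1}T^{-2}\sum_{\gamma\in\Gamma}\omega_T(a_T^{-1}\gamma g)=1.\tag{5.1}$$

**Unfolding.** Let $s=\sigma+i\tau$, with $\sigma$ bounded. Let $\mathscr L_N(s)$ be the finite sum obtained by inserting the factor $\nu(|D(x)|^{1/4}/N)$ in the series for $\mathscr L^\pm(s,\phi)$. Then $\mathscr L^\pm=\sum_N\mathscr L_N$ for $\sigma>1$.

Insert (5.1) with $g=g_x$, unfold, and put $x=a_Ty$. We get
$$\mathscr L_N(s)=N^{-4\sigma}\sum_TT^{-2}\sum_{y\in L_T}w_T(y/N)\,|D(y)|^{-i\tau},\tag{5.2}$$
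where
$$L_T=T^3\mathbb Z\times T\mathbb Z\times T^{-1}\mathbb Z\times T^{-3}\mathbb Z,$$
$$w_T(y)=\mathbf 1_{U_\pm}(y)\,\omega_T(g_y)\,\phi(a_Tg_y)\,\nu(|D(y)|^{1/4})\,|D(y)|^{-\sigma}.$$
A cusp form and all its invariant derivatives decay rapidly in the cusp. Hence for every $A$, the family $\{T^Aw_T\}$ is bounded in $C_c^\infty(U)$.

**Large $N$.** Apply Poisson summation to the inner sum in (5.2). The lattice $L_T$ has covolume $1$, and its dual lies in $T^{-3}\mathbb Z^4$.

In the coordinates $y=\varrho\,gf_\pm$, the measure $dy/|D(y)|$ is a constant multiple of $dg\,d\varrho/\varrho$. By (5.1), the zero frequencies therefore contribute a multiple of
$$\sum_TT^{-2}\int_G\omega_T(g)\,\phi(a_Tg)\,dg=\int_{\Gamma\backslash G}\phi=0 .$$

The $j$-th derivatives of $w_T|D|^{-i\tau}$ are $\ll_{A,j}T^{-A}(1+|\tau|)^j$. Integrating by parts in the nonzero frequencies gives, for every $j\ge5$,
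$$\mathscr L_N(s)\ll_jN^{4-4\sigma}\Big(\frac{1+|\tau|}N\Big)^j .$$
So $\sum_N\mathscr L_N(s)$ converges locally uniformly on $\mathbb C$, and it is the analytic continuation of $\mathscr L^\pm(s,\phi)$. For $\sigma=\frac12$ and $|\tau|\ge2$, the terms with $N>|\tau|^{5/4}$ contribute $O(1)$.

**Small $N$.** The lattice $L_T$ is a union of $T^4$ cosets of $T^3\mathbb Z\times T\mathbb Z\times\mathbb Z^2$. The indicator function of this sublattice of $\mathbb Z^4$ is an average of additive characters. So for $w$ in a bounded family and $N\le|\tau|^{5/4}$, Theorem 2 and complex conjugation give
$$\sum_{y\in L_T}w(y/N)\,|D(y)|^{\pm i\tau}\ll T^4N^2|\tau|^{2/3-\delta}.\tag{5.3}$$

Apply this to $w=T^3w_T$. By (5.2), $\mathscr L_N(\frac12+i\tau)\ll|\tau|^{2/3-\delta}$. There are $O(\log|\tau|)$ such $N$, so Theorem 1 follows on decreasing $\delta$. ∎

## 6. Proof of Theorem 3

We may assume that $\tau\ge2$. We use the approximate functional equation of [4, §2.1]. For any fixed $A$, it expresses $\xi^\pm(\frac12+i\tau)$, up to $O(1)$, as a combination with bounded coefficients of $O(1)$ sums
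$$\sum_{x\in\Gamma\backslash(\mathbb Z^4\cap U_\pm)}\frac{V(|D(x)|)}{|\mathrm{Stab}(x)|\,|D(x)|^{1/2\pm i\tau}},\qquad y^jV^{(j)}(y)\ll_{j,A}(1+y/\tau^2)^{-A},$$
with all choices of signs.

Decompose each sum as in (5.2), with $\phi=1$ and with the factor $V(N^4|D(y)|)$ included in $w_T$. For $A$ large, the terms with $N>\tau^{1/2+\epsilon}$ are negligible. It remains to bound
$$E(N,T)=N^{-2}T^{-2}\Big|\sum_{y\in L_T}w_T(y/N)\,|D(y)|^{\pm i\tau}\Big|\qquad(N\le\tau^{1/2+\epsilon}),$$
where the $w_T$ form a bounded family but no longer decay in $T$.

Since $D(y)\ne0$ forces $(a,b)\ne(0,0)$, only $T\ll N$ contribute. By (5.3),
$$E(N,T)\ll T^2\tau^{2/3-\delta}.\tag{6.1}$$

For large $T$ we use cancellation in $d$ alone. At each point of $U$, the discriminant has degree $1$ or $2$ in $d$. Let $d_i$ be its roots and put $z_i=(d-d_i)^{-1}$, with $z_2=0$ when the degree is $1$. Then
$$2\pi\,\partial_d^2F=-(z_1^2+z_2^2),\qquad2\pi\,\partial_d^3F=2(z_1^3+z_2^3).$$
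These cannot both vanish, because $z_1\ne0$. By compactness, the part of the support on any line parallel to the $d$-axis is covered by $O(1)$ intervals, on each of which either $|\partial_d^2F|\asymp1$ or $|\partial_d^3F|\asymp1$.

Put $X=NT^3$ and fix $a,b,c$. The terms with $|\partial_d^2F(y/N)|\asymp\vartheta$ then form $O(1)$ intervals of $O(\vartheta X+1)$ terms each. By (3.2) with $k=2$ and partial summation, they contribute
$$\ll\tau^{1/2}\vartheta^{3/2}+X(\tau\vartheta)^{-1/2}+1.$$
Use this for dyadic $\vartheta\ge\tau^{-1/3}$, and the trivial bound for the remaining terms. The sum over $d$ is then $O(\tau^{1/2}+X\tau^{-1/3})$.

There are $O(N^2(1+NT^{-3}))$ triples $(a,b,c)$. Since $T\ll N\le\tau^{1/2+\epsilon}$, we get
$$E(N,T)\ll\tau^{1/2}+N^2\tau^{-1/3}+N\tau^{1/2}T^{-5}\ll\tau^{2/3+2\epsilon}+\tau^{1+\epsilon}T^{-5}.\tag{6.2}$$

Use (6.1) for $T\le\tau^{1/21+\delta/7}$, and (6.2) for larger $T$. Each of the $O(\log^2\tau)$ terms is then
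$$\ll\tau^{16/21-5\delta/7+\epsilon}+\tau^{2/3+2\epsilon}.$$
Taking $\epsilon$ small proves Theorem 3. ∎
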